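\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\loc}[1]{\zeta(#1)}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Short proofs of sharp bounds on the localization number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization number $\loc{G}$ is the number of distance probes per round needed to find an invisible, moving robber on a graph $G$. Bonato and Kinnersley proved that a graph with $\loc{G}\le k$ has degeneracy at most $3^k-1$, and hence chromatic number at most $3^k$, and that the degeneracy bound is attained for every $k$. Nearly all of their proof is the analysis of the extremal example. We show that a strong product of $k$ long cycles is already extremal, by a two-step strategy with no case analysis. The same strategy shows that their bound $2^k$ for bipartite graphs is attained, which they left open. We also give a short proof of their theorem that outerplanar graphs have localization number at most $2$.
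\end{abstract}

\maketitle

\section{Introduction}

In a pursuit game on a graph, one asks how many searchers are needed to deal with a moving intruder. The standard example is Cops and Robbers \cite{BN}, where the intruder is visible and must be caught. In the \emph{localization game} he is invisible, and the task is only to work out where he is. The game goes back to Seager \cite{Sea} and to Carraher et al.\ \cite{CCDEW} for one searcher, and to Haslegrave, Johnson, and Koch \cite{HJK} and Bosek et al.\ \cite{Bos1} for several.

The rules are as follows. A robber secretly picks a vertex of a graph $G$. In each round, each of $k$ cops \emph{probes} a vertex of her choice, and the cops are told the distance from each probed vertex to the robber. These numbers form the \emph{distance vector}. If only one current position of the robber is consistent with all the answers so far, then he is \emph{captured}. Otherwise he moves along an edge or stays still, and a new round begins. The \emph{localization number} $\loc{G}$ is the least positive $k$ for which $k$ cops can guarantee capture, even when the robber knows their strategy.

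Bosek et al.\ \cite{Bos1} conjectured that the chromatic number $\chi(G)$ is bounded by a function of $\loc{G}$. Bonato and Kinnersley \cite{BK} confirmed this by proving that \emph{the largest degeneracy of a graph with localization number at most $k$ is exactly $3^k-1$}. The upper bound is a short pigeonhole argument, and the work lies in showing that it is attained. Their example is a strong product of cycles with $2k$ extra vertices attached by long paths, and their strategy needs several pages of cases to decide whether the robber has entered one of these paths. In the same paper they showed that $\loc{G}\le 2$ for outerplanar $G$, improving the bound $3$ of \cite{Bos2}. That proof is also a long case analysis.

We give short, self-contained proofs of both results. Theorem~\ref{thm:bound} repeats the pigeonhole argument of \cite{BK}, which we do not improve. The main simplification is Theorem~\ref{thm:tight}: if the cycles are long enough, then the extra vertices and paths can be discarded. One cop finds the robber approximately, and a single further round finds him exactly. In Theorem~\ref{thm:bip} the same strategy shows that the bipartite bound of \cite{BK} is tight; no example was given there, and we know of none elsewhere. In Theorem~\ref{thm:outer} we treat outerplanar graphs by shrinking an interval in a linear order of the vertices. We do not revisit the bounds for hypercubes in \cite{BK}, whose proofs are already brief.

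All graphs on which the game is played are finite, simple, and connected. We write $d(u,v)$ for the distance between $u$ and $v$.

\section{Degeneracy and localization}

The \emph{degeneracy} of $G$ is the largest minimum degree $\delta(H)$ of a subgraph $H$ of $G$. In particular, an $r$-regular graph has degeneracy $r$. We write $N_H(v)$ and $N_H[v]$ for the open and closed neighborhoods of $v$ in $H$. We begin with the upper bounds.

\begin{theorem}[\cite{BK}]\label{thm:bound}
If $\loc{G}\le k$, then $G$ has degeneracy at most $3^k-1$. If $G$ is also bipartite, then it has degeneracy at most $2^k$.
\end{theorem}

\begin{proof}
Suppose that $H$ is a subgraph with $\delta(H)\ge 3^k$, and fix a strategy for $k$ cops. Take any $v_0\in V(H)$. We choose the robber's positions $v_1,v_2,\dots$ in $H$ one at a time. His positions before round $t$ determine the probes of round $t$. The distance from each probed vertex takes at most three values on $N_H[v_{t-1}]$. This set has more than $3^k$ vertices, so two of them have the same distance vector. Let $v_t$ be one of the two. The other is equally consistent with everything the cops have seen, so the robber is not captured in round $t$. Hence $\loc{G}>k$.

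If $G$ is bipartite, then the distance from a probed vertex takes at most two values on $N_H(v_{t-1})$. The same argument therefore applies whenever $\delta(H)>2^k$.
\end{proof}

\begin{cor}[\cite{BK}]\label{cor:chi}
Every graph $G$ satisfies $\chi(G)\le 3^{\loc{G}}$.
\end{cor}

\begin{proof}
Repeatedly delete a vertex of minimum degree, and then color greedily in the reverse order. By Theorem~\ref{thm:bound}, each vertex has fewer than $3^{\loc{G}}$ colored neighbors when its turn comes.
\end{proof}

We turn to tightness. The use of a strong product of cycles, with one cop responsible for each coordinate, comes from \cite{BK}. Reading a coordinate from a vertex displaced along the corresponding axis is a known device for metric dimension, the one-round version of the game; see Hernando et al.\ \cite{HMPSW} and Geneson, Kaustav, and Labelle \cite{GKL}. The latter show that one round permits degeneracy only up to $(3^k-1)/2$. Boshoff and Roux \cite{BR} also narrow down the robber's position and then translate their probes, on Cartesian products of two cycles. What we add is the observation that the axis probes work inside the product itself, on a ball whose radius grows with the cycles, and that such a ball can be found in a number of rounds that does not grow.

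Fix a positive integer $k$ and an integer $m\ge 6^k$. Let $T_k$ be the strong product of $k$ copies of $C_{12m}$. Thus its vertex set is $(\Z/12m\Z)^k$, and distinct vertices are adjacent when their difference lies in $\{-1,0,1\}^k$. Since the coordinates move independently,
\begin{equation}\label{eq:dist}
d(x,y)=\max_{1\le i\le k}\|x_i-y_i\|,
\end{equation}
where $\|a\|$ is the distance from $a$ to $0$ in $C_{12m}$. Let $e_i$ be the $i$th unit vector.

\begin{theorem}\label{thm:tight}
For every $k\ge 1$, the graph $T_k$ has degeneracy $3^k-1$, and $\loc{T_k}=k$.
\end{theorem}

\begin{proof}
The graph is $(3^k-1)$-regular, so it has the stated degeneracy, and $\loc{T_k}\ge k$ by Theorem~\ref{thm:bound}. We show that $k$ cops win.

First, one cop probes the $6^k$ vertices of $P=\{0,2m,4m,\dots,10m\}^k$ in turn, until she receives an answer smaller than $2m$. This must happen. Indeed, the robber starts within distance $m$ of some vertex of $P$, and he makes fewer than $6^k\le m$ moves before that vertex's turn comes. Let $p$ be the vertex at which she stops.

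After his next move, the robber is at $p+y$ for some integer vector $y\in[-2m,2m]^k$. Now, for each $i$, cop $i$ probes $p+4me_i$. In coordinate $i$, the cyclic distance from this vertex to the robber is $4m-y_i$, because this number lies in $[2m,6m]$. In every other coordinate it is at most $2m$. By \eqref{eq:dist}, cop $i$ receives the answer $4m-y_i$. The cops thus learn $y$ and capture the robber.
\end{proof}

Together, Theorems~\ref{thm:bound} and~\ref{thm:tight} prove that the maximum degeneracy is $3^k-1$ for every $k$. The price of the shorter argument is a larger example: the one in \cite{BK} is built on cycles of length $40$.

For the bipartite bound, let $B_k$ be the subgraph of $T_k$ induced by the vertices whose coordinates are all even or all odd.

\begin{theorem}\label{thm:bip}
For every $k\ge 1$, the graph $B_k$ is bipartite with degeneracy $2^k$, and $\loc{B_k}=k$.
\end{theorem}

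\begin{proof}
The neighbors of $x$ in $B_k$ are the vertices of $x+\{-1,1\}^k$, so $B_k$ is bipartite and $2^k$-regular. For $x,y\in V(B_k)$, the numbers $\|x_i-y_i\|$ all have the same parity. If $D$ is the largest of them, then each coordinate can go from $x_i$ to $y_i$ in exactly $D$ steps of $\pm1$, by walking to $y_i$ and then oscillating. Hence $B_k$ is connected and \eqref{eq:dist} holds in $B_k$. Every vertex probed in the proof of Theorem~\ref{thm:tight} has all coordinates even, so that strategy wins on $B_k$ unchanged. Theorem~\ref{thm:bound} gives $\loc{B_k}\ge k$.
\end{proof}

\section{Outerplanar graphs}

As in \cite{Bos2,BK}, the cops will keep the robber behind a separator of at most two vertices and push the separator toward him. The sweep around a common neighbor below is adapted from Case~4(b) of the proof in \cite{BK}, as is the observation that one move cannot reverse a difference of $2$ between two distances. The gain comes from working in one linear order of all the vertices, so that blocks and cutvertices need no separate treatment, and from keeping one cop still throughout the sweep.

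We use the standard fact that the vertices of an outerplanar graph $G$ can be numbered $1,\dots,n$ so that there is no pair of edges $pr$ and $qs$ with $p<q<r<s$; see \cite{BeK}. (For $n\ge3$, extend $G$ to a triangulated polygon and number along its boundary.) Fix such a numbering, and let interval notation denote sets of vertices. Call $[p,q]$ a \emph{window} if every neighbor of every vertex in $(p,q)$ lies in $[p,q]$. A robber in the interior $(p,q)$ of a window is thus still in $[p,q]$ after his move.

\begin{lemma}\label{lem:window}
Let $p<q$ be vertices of $G$.
\begin{enumerate}
\item[(i)] If $p$ and $q$ are adjacent, then $[p,q]$ is a window.
\item[(ii)] Let $[p,q]$ be a window. If $r$ is the largest neighbor of $p$ in $(p,q)$, then $[r,q]$ is a window. If $r$ is the smallest neighbor of $q$ in $(p,q)$, then $[p,r]$ is a window.
\item[(iii)] Let $[p,q]$ be a window, let $x\in[p,q]$, and let $z\notin[p,q]$. Then
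\[
d(z,x)>\min\{d(p,x),d(q,x)\}.
\]
If, moreover, $d(z,x)\le d(p,x)$ and $z$ is not adjacent to $q$, then $d(q,x)\le d(p,x)-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the property of the numbering. In the first half of (ii), a neighbor of a vertex in $(r,q)$ lies in $[p,q]$. It is not in $(p,r)$, by (i), and it is not $p$, by the choice of $r$. The second half is symmetric. For (iii), a shortest path from $z$ to $x$ enters $[p,q]$ at $p$ or at $q$, which gives the first inequality. Under the extra hypotheses it must enter at $q$, so $d(p,x)\ge d(z,x)\ge 2+d(q,x)$.
\end{proof}

\begin{theorem}\label{thm:outer}
Every outerplanar graph $G$ satisfies $\loc{G}\le 2$.
\end{theorem}

\begin{proof}
Say that the robber is \emph{confined} to a window if the cops know that he will be in it at their next probe. At the start he is confined to $[1,n]$. It suffices to show that if he is confined to a window $[a,b]$, then two cops can capture him or confine him to a smaller window.

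The cops probe $a$ and $b$. Unless he is captured, the robber is at some $x_0\in(a,b)$. Reversing the numbering if necessary, we may assume that $d(a,x_0)\ge d(b,x_0)$. If $a$ has no neighbor in $(a,b)$, then $[a+1,b]$ is a window and he is confined to it. Otherwise, let $c$ be the largest neighbor of $a$ in $(a,b)$. Both $[a,c]$ and $[c,b]$ are windows, so we are done as soon as the cops know, just after a probe, that he is in $(a,c)$, or know that he is in $(c,b)$.

Suppose that $c$ is not adjacent to $b$. If $x_0\in[a,c]$, then Lemma~\ref{lem:window}(iii) gives $d(c,x_0)\le d(a,x_0)-2$, which is impossible because $ac$ is an edge. So $x_0\in(c,b)$, and we are done.

Now suppose that $c$ is adjacent to $b$. Let $a=u_0<u_1<\dots<u_s$ be the neighbors of $c$ in $[a,c)$. One cop keeps probing $b$ while the other probes $u_1,\dots,u_s$ in turn, and $x_i$ denotes the robber's position when $u_i$ is probed. They continue for as long as they know that
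\begin{equation}\label{eq:inv}
x_i\in(u_i,b)\qquad\text{and}\qquad d(u_i,x_i)\ge d(b,x_i).
\end{equation}
They know this for $i=0$; suppose that they know it for some $i$. Since $[u_i,c]$ and $[c,b]$ are windows, $c$ is the only common neighbor of $u_i$ and $b$ in $(u_i,b)$. A robber at $c$ is therefore captured, and we may assume that $x_i\in(u_i,c)\cup(c,b)$.

If $i=s$, then $c$ has no neighbor in $(u_s,c)$, so every path from $(u_s,c)$ to $b$ passes through $u_s$. The inequality in \eqref{eq:inv} then forces $x_s\in(c,b)$, and we are done.

If $i<s$, then the cops make their next probe. Write $u=u_i$, $v=u_{i+1}$, $x=x_i$, and $y=x_{i+1}$. We have $y\in[u,b]$, and $y\notin\{v,b\}$ unless the robber is captured. We claim that
\begin{equation}\label{eq:claim}
\text{if } y\in[u,v), \text{ then } y\ne u \text{ and } d(v,y)<d(b,y).
\end{equation}
Indeed, let $y\in[u,v)$. Since $[v,c]$ and $[c,b]$ are windows, the robber came from $x\in(u,v]$. The interval $[u,v]$ is a window, by Lemma~\ref{lem:window}(ii) applied to $[u,c]$, and $b$ is not adjacent to $v$, because $v\in(u,c)$. So \eqref{eq:inv} and Lemma~\ref{lem:window}(iii) give $d(v,x)\le d(u,x)-2$. A move changes each distance by at most $1$, so $0<d(v,y)\le d(u,y)$. Hence $y\ne u$, and the first inequality of Lemma~\ref{lem:window}(iii) gives $d(b,y)>d(v,y)$. This proves \eqref{eq:claim}.

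The cops now compare their two answers. If $d(v,y)\ge d(b,y)$, then \eqref{eq:claim} shows that $y\in(v,b)$, so they know \eqref{eq:inv} for $i+1$. If $d(v,y)<d(b,y)$, then $y\notin[c,b]$, since otherwise Lemma~\ref{lem:window}(iii) would give
\[
d(v,y)>\min\{d(c,y),d(b,y)\}\ge d(b,y)-1.
\]
Also $y\ne u$, by \eqref{eq:claim}. Thus $y\in(u,c)\subseteq(a,c)$, and we are done.
\end{proof}

The bound is best possible: a triangle has degeneracy $2$, and one cop cannot tell apart the two vertices that she does not probe, both of which the robber can always reach.

\end{document}
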